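\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathbf I}
\newcommand{\LL}{\mathcal L}

\title{Spectral gaps without a multiplier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bourgain and Dyatlov that convex
co-compact hyperbolic surfaces have an essential spectral gap. A zero of the
Selberg zeta function produces a distribution supported on the limit set. If the
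zero is high up and close to the critical line, an averaging argument shows that
this distribution has almost no low frequencies. This is ruled out by a
quantitative form of Beurling's gap theorem, which we prove in one page from
Jensen's inequality. The same estimate also gives a short proof of the fractal
uncertainty principle.
\end{abstract}

\maketitle

\addtocounter{section}{1}

Let $M=\Gamma\backslash\mathbb H^2$ be a hyperbolic surface which is convex
co-compact and not compact. With $\ell$ running over the lengths of its primitive
closed geodesics, the product
$$
Z_M(s)=\prod_{\ell}\prod_{k\geq 0}\big(1-e^{-(s+k)\ell}\big)
$$
converges to a nonzero limit for $\Re s>1$. Its continuation, the Selberg zeta
function, is entire. This paper gives a new proof of the main result of
Bourgain--Dyatlov~\cite{BD}, the existence of an \emph{essential spectral gap}:

\begin{theo}\label{t:gap}
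For each such $M$ there is $\beta>0$ such that the number of zeros of $Z_M$ in
$\{\Re s>\frac12-\beta\}$ is finite.
\end{theo}

The proof occupies \S\S\ref{s:prelim}--\ref{s:gap}. Apart from basic Fourier
analysis and Fredholm theory, it quotes three facts: the Schottky description of
$M$, the formula for $Z_M$ as the determinant of a transfer operator, and the
Poisson inequality for the Hardy space.

\subsection{Earlier proofs}

Let $\delta\in[0,1)$ be the dimension of the limit set. Theorem~\ref{t:gap} goes
back to Patterson~\cite{Pa} and Sullivan~\cite{Su} for $\delta<\frac12$, and to
Naud~\cite{Na} for $\delta=\frac12$. The proof for all $\delta$ in~\cite{BD} has
four stages:
\begin{enumerate}
\item a unique continuation estimate, obtained from the Beurling--Malliavin
multiplier theorem and bounds on harmonic measure in slit strips;
\item an iteration over scales, which gives the fractal uncertainty principle;
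\item a passage from the Fourier transform to an operator with nonlinear phase;
\item the microlocal theorem of Dyatlov--Zahl~\cite{DZa}, which turns the
resulting bound into a gap.
\end{enumerate}
Several of these have since been revisited.
\begin{itemize}
\item Jin--Zhang~\cite{JZ} showed that a weaker, effective multiplier theorem is
enough in~(1). Jaye--Mitkovski~\cite{JM} replaced harmonic measure by
quasianalyticity. Both still construct a multiplier adapted to the fractal set,
as do the higher dimensional results of Han--Schlag~\cite{HS} and Cohen~\cite{Co}.
\item Dyatlov--Zworski~\cite{DZw} replaced~(4) by a transfer operator argument,
which takes the outcome of (1)--(3) as its input.
\item Badalucco--Franchi~\cite{BF} found a short proof of the uncertainty principle
over $\mathbb Q_p$. It uses an exact factorization of the Fourier transform in that
setting.
\end{itemize}
Here we prove an estimate of type~(1) with no multiplier, and deduce
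Theorem~\ref{t:gap} from one application of it. Stages (2)--(4) are not needed.

\subsection{Unique continuation for porous sets}

We use only one geometric property of the limit set.

\begin{defi}
Let $0<\nu\leq1$ and $\alpha\geq0$. A closed set $X\subset\R$ is
\textbf{$\nu$-porous above scale $\alpha$} if each bounded interval $I$ with
$|I|\geq\alpha$ contains an open interval of length $\nu|I|$ which misses $X$.
We call the latter a \emph{hole}.
\end{defi}

\begin{theo}\label{t:uc}
For all $\nu,\kappa,\eta\in(0,1]$ there is a constant $C$ with the following
property. If $R>0$, $w\in H^{-1}(\R)$, and $\supp w$ is $\nu$-porous above scale
$1/R$, then
\begin{equation}\label{e:uc}
\int_{|\xi|\leq R}|\hat w|^2\,d\xi\ \leq\
\eta\int_\R\frac{|\hat w|^2}{1+\xi^2/R^2}\,d\xi
+C\int_{|\xi|\leq\kappa R}|\hat w|^2\,d\xi .
\end{equation}
\end{theo}

\noindent\textbf{Remarks.} 1. This estimate plays the role
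of~\cite[Lemma~3.4]{BD}. It is a quantitative case of Beurling's gap theorem: a
nonzero measure whose support has long gaps cannot have a Fourier transform which
vanishes on an interval; see~\cite[Chapter~VII]{Ko} and~\cite{Po}. The idea of the
proof is the classical one, that the Cauchy transform is exponentially small in the
gaps and so its logarithmic integral diverges. A link between sparse supports and
Beurling's theorem is also noted in~\cite{JM}.

\noindent 2. Two devices in the proof are borrowed as well. Iterated convolutions
are the standard way to build nearly analytic cutoffs~\cite[\S\S1.3--1.4]{Ho}.
Jensen's inequality is used to pass to $L^2$ bounds as in the proof of the
Logvinenko--Sereda theorem in~\cite{HJ}.

\smallskip
Here is how Theorem~\ref{t:gap} follows. A zero $s=\sigma+i/h$ gives a distribution
$w$ on the limit set which is invariant under the transfer operator $\LL_s$. (The
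link between zeros and such distributions is well known, see~\cite{BO}.) An
inequality of Lasota--Yorke type shows that a fixed part of the norm of $w$ lies at
frequencies $|\xi|\leq A/h$. Next, let $\varphi$ be a test function with frequencies
much smaller than $1/h$. The functions $\LL_s\varphi,\dots,\LL_s^N\varphi$ are almost
orthogonal, and they have bounded norms if $\sigma\geq\frac12-\frac1N$. Since $w$
takes the same value on all of them, this value is $\mathcal O(N^{-1/2})$. For large
$N$ and small $h$ this contradicts~\eqref{e:uc}. The number $N$ does not depend
on~$h$.

\subsection{Uncertainty principles}

In~\S\ref{s:fup}, which is not used for Theorem~\ref{t:gap}, we recover the other
results of~\cite{BD} from Theorem~\ref{t:uc}. The first is the fractal uncertainty
principle, stated for porous sets as in Dyatlov--Jin~\cite{DJ}. It contains the
version for regular sets~\cite[Theorem~4]{BD}; see~\S\ref{s:flat}.

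\begin{theo}\label{t:fup}
For each $\nu\in(0,1]$ there are $\beta,C>0$ such that, whenever $X,Y\subset\R$ are
$\nu$-porous above scales $\alpha_X,\alpha_Y>0$ respectively,
$$
f\in L^2(\R),\quad\supp\hat f\subset Y\quad\Longrightarrow\quad
\|f\|_{L^2(X)}\leq C(\alpha_X\alpha_Y)^\beta\|f\|_{L^2(\R)}.
$$
\end{theo}

For the second, view the limit set $\Lambda_\Gamma$ as a subset of the unit circle
and let $\Lambda_\Gamma(\alpha)$ be its $\alpha$-neighborhood. Given
$\chi\in C^\infty(\mathbb S^1\times\mathbb S^1)$ vanishing near the diagonal, let
$\mathcal B_\chi(h)$ be the operator on $L^2(\mathbb S^1)$ with kernel
$(2\pi h)^{-1/2}|y-y'|^{2i/h}\chi(y,y')$.

\begin{theo}\label{t:hyp}
There is $\beta=\beta(\Gamma)>0$ such that for all $\rho\in(\frac56,1)$, $C_1>0$,
and $\chi$,
$$
\big\|\mathbf 1_{\Lambda_\Gamma(C_1h^\rho)}\mathcal B_\chi(h)
\mathbf 1_{\Lambda_\Gamma(C_1h^\rho)}\big\|_{L^2\to L^2}=\mathcal O(h^\beta),
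\qquad 0<h<1.
$$
\end{theo}

This is the hypothesis of~\cite[Theorem~3]{DZa}. The conclusion of that theorem is
the resolvent bound stated as~\cite[Theorem~2]{BD}: for each $\varepsilon>0$ there is
$C_0$ such that for all $\varphi\in C_0^\infty(M)$, the continued resolvent satisfies
$$
\big\|\varphi(-\Delta_M-\tfrac14-\lambda^2)^{-1}\varphi\big\|_{L^2\to L^2}
\leq C_{\varepsilon,\varphi}|\lambda|^{-1-2\min(0,\Im\lambda)+\varepsilon}
$$
when $|\lambda|>C_0$ and $-\beta+\varepsilon\leq\Im\lambda\leq1$. For this bound,
and only for it, we rely on~\cite{DZa} as Bourgain and Dyatlov do.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

The Fourier transform is $\hat f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)\,dx$. A norm
without subscript is that of $L^2(\R)$. We write $|X|$ for Lebesgue measure,
$X(\alpha):=X+[-\alpha,\alpha]$, and
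$$
\|\varphi\|_{H^1_h(X)}^2:=\|\varphi\|_{L^2(X)}^2+\|h\varphi'\|_{L^2(X)}^2 .
$$
In \S\ref{s:prelim} and \S\ref{s:gap}, constants $C$ depend only on the Schottky
data introduced next. Constants $C_n$, $C_N$ may also depend on their subscript.

\subsection{Schottky groups}

If $\Gamma$ is trivial then $Z_M\equiv1$. Otherwise, after a conjugation,
$\Gamma\subset\mathrm{PSL}(2,\R)$ has the following form~\cite[\S15.1]{Bo}. There are
disjoint closed disks $D_1,\dots,D_{2r}\subset\mathbb C$ with real centers, and free
generators $\gamma_1,\dots,\gamma_r$ of $\Gamma$. With $\bar a:=a+r \bmod 2r$ and
$\gamma_{\bar a}:=\gamma_a^{-1}$, each $\gamma_a$ maps the exterior of $D_{\bar a}$
onto the interior of $D_a$. Put
$$
I_a:=D_a\cap\R,\qquad \II:=\bigcup_a I_a,\qquad V:=(\R\cup\{\infty\})\setminus\II .
$$
A reduced word $\gamma_{a_1}\cdots\gamma_{a_n}$, $n\geq1$, maps $V$ into $I_{a_1}$.
Hence
\begin{equation}\label{e:pingpong}
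\text{the sets }\gamma(V),\ \gamma\in\Gamma,\text{ are pairwise disjoint.}
\end{equation}

Let $\Gamma_n(b)$ be the set of reduced words $\gamma_{a_1}\cdots\gamma_{a_n}$ with
$a_n\neq\bar b$, and let $\Gamma_0(b)$ consist of the identity. The
\emph{intervals of generation $n$} are $\gamma(I_b)$, where $1\leq b\leq 2r$ and
$\gamma\in\Gamma_n(b)$. They are pairwise disjoint. Their union $\II_n$ decreases
with $n$, and the limit set is $\Lambda=\bigcap_n\II_n$.

Take $\gamma\in\Gamma_n(b)$, $n\geq1$. Its pole $p=\gamma^{-1}(\infty)$ lies in
$I_{\bar a_n}$, so it stays a fixed distance from $I_b$. Since $\gamma'(x)$ is a
positive multiple of $(x-p)^{-2}$, we have on $I_b$
\begin{equation}\label{e:dist}
|\gamma''/\gamma'|\leq C,\qquad
C^{-1}|\gamma(I_b)|\leq\gamma'\leq C|\gamma(I_b)|,\qquad
C^{-n}\leq|\gamma(I_b)|\leq C .
\end{equation}
The lower bound $C^{-n}$ comes from the chain rule.

\begin{lemm}[Porosity of the limit set]\label{l:porous}
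We have $|\II_n|\to0$ as $n\to\infty$, and $\Lambda$ is $\nu$-porous above scale $0$
for some $\nu>0$.
\end{lemm}

\begin{proof}
The compact set $\II_1$ lies in the interior of $\II$, and
$\gamma(I_b)\cap\II_{n+1}=\gamma(I_b\cap\II_1)$ for $\gamma\in\Gamma_n(b)$.
By~\eqref{e:dist} there is therefore $c>0$ with two properties. Each interval $J$ of
generation $n$ contains an open interval of length $c|J|$ missing $\II_{n+1}$, and
the intervals of generation $n+1$ inside $J$ have length at least $c|J|$. In
particular $|\II_{n+1}|\leq(1-c)|\II_n|$.

Let $I$ be an interval. If $|I|\geq3\diam\II$, or if the middle third of $I$ misses
$\Lambda$, then $I$ has a hole of length $|I|/3$. Otherwise take $x\in\Lambda$ in the
middle third, and let $J\ni x$ be the interval of lowest generation with
$|J|\leq|I|/3$. Then $J\subset I$. Moreover $|J|\geq|I|/C$: this follows from
minimality if the generation is positive, and from $|I|<3\diam\II$ if it is zero.
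So $I$ has a hole of length $c|I|/C$.
\end{proof}

\subsection{The transfer operator}

For functions on $\II$, define $\LL_s$ by the case $n=1$ of the following formula.
The general case then follows from the chain rule:
$$
\LL_s^n\varphi=\sum_{\gamma\in\Gamma_n(b)}T_\gamma\varphi\quad\text{on }I_b,
\qquad T_\gamma\varphi:=(\gamma')^s\,\varphi\circ\gamma .
$$
On square integrable holomorphic functions in $\bigcup_aD_a^\circ$, the operator
$\LL_s$ is of trace class and $Z_M(s)=\det(1-\LL_s)$; see~\cite[Theorem~15.10]{Bo}.
A fixed vector of $\LL_s$ in this space is smooth up to the boundary, because
$\gamma_a(D_b)\subset D_a^\circ$ for $a\neq\bar b$. Restricting it to $\II$ gives
\begin{equation}\label{e:zero}
Z_M(s)=0\quad\Longrightarrow\quad
\LL_su=u\ \text{ for some }u\in H^1(\II)\setminus\{0\}.
\end{equation}
From now on
\begin{equation}\label{e:s}
s=\sigma+i/h,\qquad 0\leq\sigma\leq1,\qquad 0<h\leq1 .
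\end{equation}

\begin{lemm}[Lasota--Yorke inequality]\label{l:ly}
For $n\geq1$, $\gamma\in\Gamma_n(b)$, and $J=\gamma(I_b)$,
\begin{align}
\label{e:one}
\|T_\gamma\varphi\|_{H^1_h(I_b)}&\leq C|J|^{\sigma-1/2}
\big(\|\varphi\|_{L^2(J)}+|J|\cdot\|h\varphi'\|_{L^2(J)}\big),\\
\label{e:ly}
\|\LL_s^n\varphi\|_{H^1_h(\II)}&\leq
C|\II_n|^{1/2}\|h\varphi'\|_{L^2(\II)}+C_n\|\varphi\|_{L^2(\II)} .
\end{align}
\end{lemm}

\begin{proof}
A change of variables and~\eqref{e:dist} give
$\|T_\gamma\varphi\|_{L^2(I_b)}\leq C|J|^{\sigma-1/2}\|\varphi\|_{L^2(J)}$. Also
$$
h(T_\gamma\varphi)'=hs\,\frac{\gamma''}{\gamma'}\,T_\gamma\varphi
+\gamma'\,T_\gamma(h\varphi'),\qquad |hs|\leq2 .
$$
This proves~\eqref{e:one}. For~\eqref{e:ly}, sum over the intervals $J$ of
generation $n$, using $|J|^{\sigma+1/2}\leq C|J|^{1/2}$ and the Cauchy--Schwarz
inequality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
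\section{Unique continuation}\label{s:uc}

We now prove Theorem~\ref{t:uc}. By scaling we may take $R=1$, and we may assume
$w\neq0$. Put $g:=\frac12\mathbf 1_{[-1,1]}*w$, so that
\begin{equation}\label{e:g}
\hat g(\xi)=\frac{\sin\xi}{\xi}\,\hat w(\xi),\qquad
\|g\|^2\leq2\int_\R\frac{|\hat w|^2}{1+\xi^2}\,d\xi,\qquad
\supp g\subset\supp w+[-1,1].
\end{equation}
Define
$$
\widehat G:=\mathbf 1_{[0,\infty)}\,\hat g,\qquad
\varepsilon:=\|\hat g\|_{L^2(0,\kappa)},\qquad
d(x):=\dist(x,\supp g).
$$

\subsection{Smallness in the holes}

Up to an error $\varepsilon$, the function $G$ decays exponentially away from the
support of $g$:

\begin{lemm}\label{l:holes}
For every integer $n\geq0$ we have
$\|G\|_{L^2(\{d\geq6n/\kappa\})}\leq\varepsilon+3^{-n}\|g\|$.
\end{lemm}

\begin{proof}
The case $n=0$ is clear. For $n\geq1$, let $\rho$ be the $n$-fold convolution of the
uniform probability density on $[0,\kappa/n]$, and put
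$m:=\rho*\mathbf 1_{[0,\infty)}$. Then $0\leq m\leq1$, and
$m=\mathbf 1_{[0,\infty)}$ outside $[0,\kappa]$. Let $G_n$ have Fourier transform
$m\hat g$. By Plancherel's theorem, $\|G-G_n\|\leq\varepsilon$.

We have $G_n=k*g$, where $k$ is a tempered distribution. Since $m'=\rho$, it
satisfies $-2\pi ix\,k(x)=\int e^{ix\xi}\rho(\xi)\,d\xi$. Thus away from the origin
$k$ is a function, and
$$
|k(x)|\leq\frac1{2\pi|x|}\Big(\frac{2n}{\kappa|x|}\Big)^n,\qquad
\int_{|x|\geq6n/\kappa}|k(x)|\,dx\leq\frac{3^{-n}}{\pi n}.
$$
On $\{d\geq6n/\kappa\}$ only this part of $k$ contributes to $k*g$. By Young's
inequality, the $L^2$ norm of $G_n$ on that set is at most $3^{-n}\|g\|$.
\end{proof}

\subsection{A weight}

Let $K\geq1$ be an integer, and define
$$
\omega(x):=\min\big(2^K,\lfloor\kappa d(x)/6\rfloor\big),\qquad
P(x):=\frac1{\pi(1+x^2)} .
$$
Applying Lemma~\ref{l:holes} on each of the sets $\{\omega=n\}$ gives
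\begin{equation}\label{e:weighted}
\int_\R e^{\omega}|G|^2\,dx\ \leq\
2\sum_{n=0}^{2^K}e^n\big(\varepsilon^2+9^{-n}\|g\|^2\big)\ \leq\
3\|g\|^2+4e^{2^K}\varepsilon^2 .
\end{equation}
The coefficient of $\|g\|^2$ does not depend on $K$. On the other hand, each dyadic
scale adds a fixed amount to the Poisson integral of $\omega$:

\begin{lemm}\label{l:poisson}
We have $P*\omega\geq c_0K$ on $\R$, where $c_0:=\kappa\nu^2/(280\pi)$.
\end{lemm}

\begin{proof}
Fix $x\in\R$. For $1\leq j\leq K$ put $L:=28\cdot2^j/(\kappa\nu)$. The interval
$[x+L,x+2L]$ contains a hole of $\supp w$ of length $\nu L$. For $t$ in the middle
half of this hole,
$$
d(t)\geq\frac{\nu L}4-1\geq\frac{6\cdot2^j}\kappa,\qquad
\omega(t)\geq2^j,\qquad P(x-t)\geq\frac1{5\pi L^2}.
$$
These $t$ contribute at least $\frac{\nu L}2\cdot2^j\cdot\frac1{5\pi L^2}=c_0$ to
$P*\omega(x)$. The holes for different $j$ are disjoint.
\end{proof}

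\subsection{Proof of Theorem~\ref{t:uc}}

The function $G$ belongs to the Hardy space $H^2$ of the upper half-plane. Therefore
it satisfies the Poisson inequality $\log|G(x+i)|\leq(P*\log|G|)(x)$;
see~\cite[\S II.4]{Ga}. Lemma~\ref{l:poisson} and Jensen's inequality give
$$
c_0K+\log|G(x+i)|^2\ \leq\ \big(P*\log(e^\omega|G|^2)\big)(x)\ \leq\
\log\big(P*(e^\omega|G|^2)\big)(x).
$$
Exponentiate, integrate in $x$, and use~\eqref{e:weighted}:
$$
\int_0^\infty e^{-2\xi}|\hat g(\xi)|^2\,d\xi=\int_\R|G(x+i)|^2\,dx
\leq e^{-c_0K}\big(3\|g\|^2+4e^{2^K}\varepsilon^2\big).
$$
On $[0,1]$ we have $|\hat g|^2\leq|\hat w|^2\leq11e^{-2\xi}|\hat g|^2$. So
by~\eqref{e:g},
$$
\int_0^1|\hat w|^2\,d\xi\leq
66e^{-c_0K}\int_\R\frac{|\hat w|^2}{1+\xi^2}\,d\xi
+44e^{2^K}\int_0^\kappa|\hat w|^2\,d\xi .
$$
Add the same bound for $w(-x)$, and choose $K$ with $132e^{-c_0K}\leq\eta$. This
gives~\eqref{e:uc}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
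\section{The spectral gap}\label{s:gap}

Throughout this section $s$ is a zero of $Z_M$ of the form~\eqref{e:s}. Fix a cutoff
$\zeta\in C_0^\infty(\II^\circ)$ equal to $1$ on $\II_1$.

\subsection{An invariant distribution}

\begin{lemm}\label{l:w}
There is $w\in H^{-1}(\R)$ with $\supp w\subset\Lambda$ such that
\begin{equation}\label{e:w}
\int_\R\frac{|\hat w|^2}{1+h^2\xi^2}\,d\xi=1,\qquad
w(\varphi)=w(\zeta\LL_s^n\varphi)\quad\text{for all }\varphi\in H^1(\R),\ n\geq1.
\end{equation}
In particular $|w(\varphi)|\leq\|\varphi\|_{H^1_h(\R)}$.
\end{lemm}

\begin{proof}
We first run the usual quasi-compactness argument (compare~\cite{He}). Let $\Pi$ be
the finite rank operator which keeps the first $m$ terms of the Fourier cosine series
on each $I_b$. In $L^2(\II)$ norms,
$$
\|(\varphi-\Pi\varphi)'\|_{L^2}\leq\|\varphi'\|_{L^2},\qquad
\|\varphi-\Pi\varphi\|_{L^2}\leq Cm^{-1}\|\varphi'\|_{L^2}.
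$$
Take $n$ large and then $m$ large, with $h$ fixed. By~\eqref{e:ly} and
Lemma~\ref{l:porous}, the operator $\LL_s^n(1-\Pi)$ has norm at most $\frac12$ on
$H^1_h(\II)$. So $\LL_s$ has essential spectral radius less than $1$, and $1-\LL_s$
is Fredholm of index zero. By~\eqref{e:zero} it has a kernel. Hence there is a
nonzero bounded linear functional $w$ on $H^1(\II)$ with $w\circ\LL_s=w$.

If $\varphi=0$ on $\II_n$, then $w(\varphi)=w(\LL_s^n\varphi)=0$. Thus $w$ is
unchanged by inserting $\zeta$, and composing it with restriction to $\II$ gives a
nonzero element of $H^{-1}(\R)$ supported in $\Lambda$. It remains to normalize.
\end{proof}

\subsection{High frequencies}

\begin{lemm}\label{l:high}
There is $A\geq1$, depending only on the Schottky data, such that
$$
\int_{|\xi|\leq A/h}|\hat w|^2\,d\xi\geq\frac34 .
$$
\end{lemm}

\begin{proof}
Let $\varphi\in H^1(\R)$ have $\hat\varphi=0$ on $[-A/h,A/h]$. Then
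$\|\varphi\|\leq A^{-1}\|h\varphi'\|$, so by~\eqref{e:w} and~\eqref{e:ly}
$$
|w(\varphi)|\leq C\|\LL_s^n\varphi\|_{H^1_h(\II)}
\leq\big(C|\II_n|^{1/2}+C_nA^{-1}\big)\|\varphi\|_{H^1_h(\R)} .
$$
Fix $n$ and then $A$ so that the factor in parentheses is at most $\frac12$. By
duality, the region $|\xi|>A/h$ contributes at most $\frac14$ to the integral
in~\eqref{e:w}.
\end{proof}

\subsection{Low frequencies}

The next lemma is the only place where $\sigma$ has to be close to or above
$\frac12$. Put $\theta_0:=\min(1,1/\diam\II)$.

\begin{lemm}\label{l:low}
If $N\geq2$ is an integer and $\sigma\geq\frac12-\frac1N$, then
$$
\int_{|\xi|\leq\theta_0/h}|\hat w|^2\,d\xi\leq\frac CN+C_Nh .
$$
\end{lemm}

\begin{proof}
By duality it suffices to prove this bound for $|w(\varphi)|^2$, where
$\|\varphi\|=1$ and $\supp\hat\varphi\subset[-\theta_0/h,\theta_0/h]$. Note that
$\|h\varphi'\|\leq1$ and $\|\hat\varphi\|_{L^1}^2\leq2/h$. Summing the identity
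in~\eqref{e:w} over $n=1,\dots,N$ gives
\begin{equation}\label{e:average}
N^2|w(\varphi)|^2\leq\sum_b\Big\|\sum_{n=1}^N\sum_{\gamma\in\Gamma_n(b)}
\zeta T_\gamma\varphi\Big\|_{H^1_h(I_b)}^2 .
\end{equation}
We expand the square. No element of $\Gamma$ occurs twice in the inner double sum.

\smallskip\noindent\emph{Diagonal terms.}
Let $J=\gamma(I_b)$. We have $C^{-N}\leq|J|\leq C$ by~\eqref{e:dist}, and
$-\frac2N\leq2\sigma-1\leq1$. Hence $|J|^{2\sigma-1}\leq C$ with a constant
independent of $N$. By~\eqref{e:one},
$$
\|\zeta T_\gamma\varphi\|_{H^1_h(I_b)}^2\leq C\|\varphi\|_{H^1_h(J)}^2 .
$$
Intervals of the same generation are disjoint, so these terms add up to at most $CN$.

\smallskip\noindent\emph{Off-diagonal terms.}
By Fourier inversion, for $x\in I_b$,
$$
T_\gamma\varphi(x)=\frac1{\sqrt{2\pi}}\int\gamma'(x)^\sigma
e^{i\Phi_\gamma(x,h\xi)/h}\hat\varphi(\xi)\,d\xi,\qquad
\Phi_\gamma(x,\theta):=\log\gamma'(x)+\theta\gamma(x).
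$$
Let $|\theta|\leq\theta_0$. The point $y:=\gamma(x)+2/\theta$ (which is $\infty$ if
$\theta=0$) lies in $V$, since $\gamma(x)\in\II$ and $2/|\theta|>\diam\II$. Put
$z:=\gamma^{-1}(y)$, and write $\gamma(x)=\gamma(\infty)-c/(x-p)$. Then
$$
\theta\gamma'(x)=\frac{2\gamma'(x)}{\gamma(z)-\gamma(x)}=\frac2{x-p}+\frac2{z-x},
\qquad\frac{\gamma''(x)}{\gamma'(x)}=-\frac2{x-p}.
$$
Therefore
$$
\partial_x\Phi_\gamma(x,\theta)=\frac2{z-x}\qquad\text{with }z\in\gamma^{-1}(V).
$$
By~\eqref{e:pingpong}, different elements $\gamma$ give different values of $z$, and
hence of $\partial_x\Phi_\gamma$. By compactness, any two elements
$\gamma\neq\tilde\gamma$ in the inner sum satisfy
$$
|\partial_x\Phi_\gamma(x,\theta)-\partial_x\Phi_{\tilde\gamma}(x,\tilde\theta)|
\geq C_N^{-1}\qquad\text{for all }x\in I_b,\ \ |\theta|,|\tilde\theta|\leq\theta_0 .
$$
The $H^1_h(I_b)$ inner product of $\zeta T_\gamma\varphi$ and
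$\zeta T_{\tilde\gamma}\varphi$ has the form
$$
\iint\hat\varphi(\xi)\overline{\hat\varphi(\tilde\xi)}
\bigg(\int_{I_b}e^{i(\Phi_\gamma(x,h\xi)-\Phi_{\tilde\gamma}(x,h\tilde\xi))/h}
\,q\,dx\bigg)\,d\xi\,d\tilde\xi .
$$
Here the amplitude $q$ is supported in $\supp\zeta$, and its $C^2$ norm in $x$ is at
most $C_N$, uniformly in $\xi,\tilde\xi,s$. Two integrations by parts in $x$ bound
this expression by $C_Nh^2\|\hat\varphi\|_{L^1}^2\leq C_Nh$.

Altogether, the right side of~\eqref{e:average} is at most $CN+C_Nh$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:gap}}

By Lemma~\ref{l:porous} we may apply Theorem~\ref{t:uc} to $w$, with
$$
R:=A/h,\qquad\kappa:=\theta_0/A,\qquad\eta:=1/(4A^2).
$$
The resulting constant, which we call $C_*$, depends only on the Schottky data. Since
$(1+\xi^2/R^2)^{-1}\leq A^2(1+h^2\xi^2)^{-1}$, the first term on the right
of~\eqref{e:uc} is at most $\frac14$. If $\sigma\geq\frac12-\frac1N$, then
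Lemmas~\ref{l:high} and~\ref{l:low} give
$$
\frac34\leq\frac14+C_*\Big(\frac CN+C_Nh\Big).
$$
Fix $N\geq2$ with $C_*C/N\leq\frac14$. It follows that $\Im s=1/h\leq4C_*C_N$.

Now $Z_M$ has no zeros with $\Re s>1$, and its zeros are symmetric about the real
axis. So the zeros with $\Re s\geq\frac12-\frac1N$ form a bounded set. As $Z_M$ is
entire, this set is finite. The theorem holds with $\beta=1/N$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fractal uncertainty principles}\label{s:fup}

Once Theorem~\ref{t:uc} is known, Theorems~\ref{t:fup} and~\ref{t:hyp} follow by
condensed versions of the arguments in~\cite[\S3.4 and \S4]{BD}. The almost
orthogonality step in the second of these originates in~\cite{DZa}.

\subsection{Proof of Theorem~\ref{t:fup}}\label{s:flat}

By scaling take $\alpha_Y=1$. We may assume $\alpha_X\leq1$ and $X\neq\emptyset$. Put
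$$
W_\tau(x):=\big(1+\dist(x,X)/\tau\big)^{-1/2},\qquad
E(\tau):=\int_\R W_\tau|f|^2\,dx,
$$
and note that $W_\tau(x)\leq(1+|x-y|/\tau)^{1/2}\,W_\tau(y)$ for all $x,y$.

Let $\alpha_X\leq\tau\leq1$. For each $j\in\mathbb Z$ choose a hole of $X$ of length
$\nu\tau$ in $[j\tau,(j+1)\tau]$, with center $x_j$. Let $U$ be the union of the
middle halves of these holes. The function $f(x_j+\cdot)$ is the Fourier transform of
a function supported in $-Y$. So Theorem~\ref{t:uc}, with $R=\tau$ and
$\kappa=\nu/4$, gives
$$
\int_{|x-x_j|\leq\tau}|f|^2\,dx\leq
\eta\int_\R\frac{|f|^2}{1+(x-x_j)^2/\tau^2}\,dx
+C\int_{|x-x_j|\leq\nu\tau/4}|f|^2\,dx .
$$
Multiply by $W_\tau(x_j)$ and sum over $j$. The sum
$\sum_j(1+|x-x_j|/\tau)^{1/2}\big(1+(x-x_j)^2/\tau^2\big)^{-1}$ is bounded by an
absolute constant. Hence, for another absolute constant $C_2$,
$$
E(\tau)\leq C_2\eta E(\tau)+2C\int_UW_\tau|f|^2\,dx .
$$
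Taking $\eta$ small, we get $\int_UW_\tau|f|^2\,dx\geq2cE(\tau)$ with
$c=c(\nu)\in(0,1)$.

Put $L:=20/\nu$. On $U$ we have $\dist(x,X)\geq\nu\tau/4$, and therefore
$W_{\tau/L}\leq\frac12W_\tau$. Since $W_{\tau/L}\leq W_\tau$ everywhere, it follows
that $E(\tau/L)\leq(1-c)E(\tau)$. With $k:=\lfloor\log_L(1/\alpha_X)\rfloor$,
$$
\|f\|_{L^2(X)}^2\leq E(L^{-k})\leq(1-c)^k\|f\|^2,
$$
which is the required power bound.\qed

\smallskip\noindent\textbf{Remark.}
In~\cite[Theorem~4]{BD} the sets are $\delta$-regular with $\delta<1$. Such a set
$X\subset[-\alpha_1,\alpha_1]$ carries a measure $\mu$ with
$\mu(I)\leq C_R|I|^\delta$ for all intervals with $\alpha_0\leq|I|\leq\alpha_1$, and
$\mu(I)\geq C_R^{-1}|I|^\delta$ for those of them centered in $X$. Here
$(\alpha_0,\alpha_1)$ is $(1/N,1)$ for $X$ and $(1,N)$ for $Y$. Choose an integer $k$
with $k>C_R^2(3k)^\delta$. We may assume $N\geq3k$.

Cut an interval $I$ with $3k\alpha_0\leq|I|\leq\alpha_1$ into $3k$ equal pieces. If
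all of them met $X$, then $I$ would contain $k$ disjoint intervals of length $|I|/3k$
centered in $X$, forcing $k\leq C_R^2(3k)^\delta$. So one piece misses $X$. If
$\alpha_1<|I|\leq4\alpha_1$, apply this to a subinterval of length $\alpha_1$. If
$|I|>4\alpha_1$, use that $X\subset[-\alpha_1,\alpha_1]$. Thus $X$ is
$\frac1{12k}$-porous above scale $3k\alpha_0$, and likewise for $Y$.
Theorem~\ref{t:fup} now gives the bound $CN^{-\beta}$, with $C,\beta$ depending only
on $\delta,C_R$.

\subsection{Proof of Theorem~\ref{t:hyp}}

We may assume that $h$ is small. Identify the circle with $\R\cup\{\infty\}$ by a
Cayley transform taking $\Lambda_\Gamma$ to $\Lambda$. The chordal distance becomes
$2|x-y|(1+x^2)^{-1/2}(1+y^2)^{-1/2}$. After discarding unimodular factors, it
suffices to bound
$\mathbf 1_{\Lambda(h^{5/6})}B\,\mathbf 1_{\Lambda(h^{5/6})}$ on $L^2(\R)$, where
$$
Bf(x)=h^{-1/2}\int e^{i\Phi(x,y)/h}q(x,y)f(y)\,dy,\qquad\Phi:=2\log|x-y|,
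$$
and $q\in C_0^\infty(\{x\neq y\})$. By a partition of unity we may assume that $q$ is
supported in a closed rectangle $I\times J$ on which
$\lambda\leq\partial_x\partial_y\Phi\leq2\lambda$ for some $\lambda>0$.

Mollifying an indicator function, choose $\psi:\R\to[0,1]$ equal to $1$ on
$\Lambda(h^{1/3})$, supported in $\Lambda(3h^{1/3})$, and with
$\psi^{(k)}=\mathcal O(h^{-k/3})$ for each $k$. Cut $J$ into consecutive intervals
$J_j$ of length $h^{1/2}$ (the last may be shorter), with left endpoints $y_j$. For
$f$ supported in $\Lambda(h^{5/6})$, put $f_j:=\mathbf 1_{J_j}f$.

Let $y\in J_j$, $y'\in J_k$, $|j-k|\geq2$. The phase $\Phi(x,y)-\Phi(x,y')$ has first
$x$-derivative at least $\lambda|y-y'|\geq\lambda h^{1/2}$ in absolute value, and all
its $x$-derivatives are $\mathcal O(|y-y'|)$. Each integration by parts in $x$
therefore gains $h^{1/6}$, and
$\langle\psi Bf_j,\psi Bf_k\rangle=\mathcal O(h^{10})\|f_j\|\,\|f_k\|$. Hence
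$$
\|\psi Bf\|^2\leq3\sum_j\|\psi Bf_j\|^2+\mathcal O(h^9)\|f\|^2 .
$$
It remains to show that $\|\psi Bf_j\|\leq Ch^\beta\|f_j\|$ for some
$\beta\in(0,1)$, uniformly in $j$.

For $x\in I$ put $\varkappa(x):=\partial_y\Phi(x,y_j)$, and extend it to $\R$ with
$\lambda\leq\varkappa'\leq2\lambda$. Define
\begin{align*}
q_j(x,y)&:=q(x,y)\,e^{i(\Phi(x,y)-\Phi(x,y_j)-(y-y_j)\varkappa(x))/h},\\
F_t(z)&:=h^{-1/2}\int_{y\geq t}e^{i(y-y_j)z/h}f_j(y)\,dy .
\end{align*}
On $I\times J_j$ we have $|q_j|\leq C$ and $|\partial_yq_j|\leq Ch^{-1/2}$. Writing
$q_j(x,y)=q_j(x,y_j)+\int_{y_j}^y\partial_yq_j(x,t)\,dt$ gives
\begin{equation}\label{e:linear}
|Bf_j(x)|\leq C|F_{y_j}(\varkappa(x))|
+Ch^{-1/2}\int_{J_j}|F_t(\varkappa(x))|\,dt .
\end{equation}
Moreover $\|F_t\|\leq\sqrt{2\pi}\,\|f_j\|$ and
$\supp\widehat F_t\subset Y:=h^{-1}\big(\Lambda(h^{5/6})-y_j\big)$.

Take $\nu$ from Lemma~\ref{l:porous}. For any $\alpha>0$ the set $\Lambda(\alpha)$ is
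$\frac\nu2$-porous above scale $4\alpha/\nu$. So $Y$ and
$X:=\varkappa\big(\Lambda(3h^{1/3})\big)$ are $\frac\nu4$-porous above scales
$Ch^{-1/6}$ and $Ch^{1/3}$ respectively. Theorem~\ref{t:fup} gives
$\|F_t\|_{L^2(X)}\leq Ch^\beta\|f_j\|$ with $\beta=\beta(\nu)\in(0,1)$. By
\eqref{e:linear} and Minkowski's inequality, the same bound holds for
$\|\psi Bf_j\|$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
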